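# A short proof that pinched strange non-chaotic attractors are filled in

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jäger proved that, for a class of pinched skew products over Diophantine rotations, the upper bounding graph is dense in the region beneath it. We give a short elementary proof under exactly his hypotheses, by showing that the graph has the intermediate value property. A separate final section, not needed for that proof, removes the Diophantine condition and treats the model of Grebogi, Ott, Pelikan and Yorke at every supercritical parameter.

## 1. The theorem

Let $\mathbb T=\mathbb R/\mathbb Z$, let $\|\theta\|$ be the distance from $\theta$ to $0$, and let $\omega$ be irrational. Consider a continuous map
$$T:\mathbb T\times[0,L]\to\mathbb T\times[0,L],\qquad T(\theta,x)=(\theta+\omega,T_\theta(x)),$$
with non-decreasing fibre maps $T_\theta$. Jäger's hypotheses are as follows. All constants are positive, $\alpha>2$, and $m$ is an integer.

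- **(H1)** $T_\theta(0)=0$ for all $\theta$, and $T_\theta\equiv0$ for some $\theta$.
- **(H2)** $T_\theta(x)$ is $\beta$-Lipschitz in $\theta$ and $\alpha$-Lipschitz in $x$. On $[1,L]$ it is $\alpha^{-\gamma}$-Lipschitz in $x$.
- **(H3)** $T_\theta(x)\ge\min\{1,ax\}\cdot\min\{1,\tfrac2b\|\theta\|\}$.
- **(H4)** $\|n\omega\|\ge cn^{-d}$ for all $n\ge1$, and
$$m\ge4+\tfrac4\gamma,\qquad a\ge(m+1)^d,\qquad b\le c,\qquad \|n\omega\|\ge b\quad(1\le n<m).$$

In [J], (H2) is written as bounds on derivatives, understood as bounds on limits of difference quotients.

Define continuous functions $\varphi_n$ by
$$\varphi_0\equiv L,\qquad \varphi_{n+1}(\theta+\omega)=T_\theta(\varphi_n(\theta)).$$
Then $T^n(\mathbb T\times[0,L])=\{(\theta,x):0\le x\le\varphi_n(\theta)\}$. So the $\varphi_n$ decrease to an upper semicontinuous function $\varphi$, the *upper bounding graph* ($\varphi^+$ in [J]). The global attractor is the compact set
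$$\mathcal A=\bigcap_{n\ge0}T^n(\mathbb T\times[0,L])=\{(\theta,x):0\le x\le\varphi(\theta)\}.$$

**Theorem 1.** *Assume (H1)–(H4). Then $\varphi$ has the intermediate value property, and the closure of its graph is $\mathcal A$.*

The second assertion is Jäger's theorem [J, Theorem 4.1].

### Previous work

Pinched skew products were introduced in [GOPY], and Keller [K] proved the existence of their discontinuous invariant graphs. The question whether such graphs are filled in goes back to Herman [H, §4.14].

Jäger's proof is the simplest one known to us. It first bounds $\varphi_{n-1}-\varphi_n$ by decomposing orbits into blocks. It then follows a curve $\varphi_n$ into one of its narrow downward peaks, shows that the curve crosses a prescribed box there, and shows that part of this crossing survives in the limit.

Gröger and Jäger [GJ] refined the block estimates to compute dimensions, and those estimates are used again in [RFJ]. Bjerklöv [B] and Fuhrmann, Gröger and Jäger [FGJ] proved filling-in theorems for certain invertible systems. Their results rest on multiscale analysis and concern different classes of maps.

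### What is new

1. **The crossing construction disappears.** It suffices to find points $s$ on either side of a given $t$ with $\varphi(s)\ge\varphi(t)-o(1)$. Such points can be chosen away from the peaks. This removes the six conditions on $n_0$, the four further times $n_1,\dots,n_4$, the estimate of the crossing set and the case distinction in the proof of [J, Theorem 4.1]. It also removes the need for convergence estimates inside a peak (the parameter $q$ in [J, Lemma 3.3]).
2. **The block decomposition disappears.** One telescoping inequality, (3) below, replaces it.
3. **The conclusion is stronger.** We obtain the intermediate value property, and Section 4 extends the result to cases not covered by [J].

We keep three ideas from [J]: comparing successive curves $\varphi_n$, counting visits near $0$, and discarding arcs of small total length. Step 1 is the semicontinuous case of Young's criterion for the intermediate value property [Y], and (3) has the form of Lindley's queueing recursion. A relative of $(\star)$ below, uniqueness of the semicontinuous representative, appears in [FGJ], and we claim no priority for the general idea of combining such a property with semicontinuity. The proof of Theorem 1 uses no result from any of these papers.

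## 2. Proof of Theorem 1

By (H4), $a>1$ and $b\le\frac12$. By (H3), the pinched fibre is $\theta=0$. Also $L\ge T_{1/2}(L)\ge\min\{1,aL\}$, so $L\ge1$. From (H1) and the inequality $\operatorname{Lip}\varphi_{n+1}\le\alpha\operatorname{Lip}\varphi_n+\beta$ we get
$$\varphi_n(n\omega)=0,\qquad \operatorname{Lip}\varphi_n\le\beta\,\frac{\alpha^n-1}{\alpha-1}\le\beta\alpha^n\qquad(n\ge1).\tag{1}$$
In particular, the zeros of $\varphi$ are dense. We will prove that
$$\limsup_{s\downarrow t}\varphi(s)\ge\varphi(t)\quad\text{and}\quad\limsup_{s\uparrow t}\varphi(s)\ge\varphi(t)\qquad\text{for every }t.\tag{$\star$}$$

### Step 1. $(\star)$ implies the theorem

View $\varphi$ as a function on $\mathbb R$, and suppose $\varphi(z)<x\le\varphi(\theta)$. The points of the closed interval between $\theta$ and $z$ at which $\varphi\ge x$ form a non-empty compact set. Let $t$ be its point nearest to $z$. Then $t\ne z$, and $\varphi<x$ strictly between $t$ and $z$. So $(\star)$ gives $\varphi(t)\le x$, and therefore $\varphi(t)=x$. This is the intermediate value property.

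Every arc around $\theta$ contains a zero of $\varphi$, so on that arc $\varphi$ takes every value in $[0,\varphi(\theta)]$. Hence the graph is dense in the closed set $\mathcal A$.

### Step 2. Convergence away from the peaks

Put $\Delta_N(s)=\min_{1\le k\le N}\|s-k\omega\|$. We claim that, with $C=L\alpha^{1+2\gamma}$,
$$\Delta_N(s)\ge a^{-N/m}\quad\Longrightarrow\quad\varphi_{N-1}(s)-\varphi_N(s)\le C\alpha^{-\gamma N/4}.\tag{2}$$

Let $h(\theta)$ be the number of arcs $U_i=\{\|\cdot\|<\frac b2a^{-i}\}$, $i=0,1,2,\dots$, that contain $\theta$. For $\theta\neq0$, (H3) gives
$$T_\theta(x)\ge a^{-h(\theta)}\min\{1,ax\}.$$
Put $s_k=s-(N-k)\omega$ and $x_k=\varphi_k(s_k)$, so that $x_0=L$ and $x_{k+1}=T_{s_k}(x_k)$. None of $s_0,\dots,s_{N-1}$ is $0$, so $x_0,\dots,x_N$ are positive.

Let $u_k$ be the least integer $u\ge0$ with $x_k\ge a^{-u}$. Then $u_0=0$, and the last display gives
$$u_{k+1}\le u_k-\mathbf 1_{\{x_k<1\}}+h(s_k).\tag{3}$$
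Summing over $0\le k<N$ shows that $x_k<1$ for at most $S:=\sum_{k=0}^{N-1}h(s_k)$ of these $k$.

Now compare $x_k$ with the orbit $y_k=\varphi_{k-1}(s_k)\ge x_k$, $1\le k\le N$. The gap $y_k-x_k$ is at most $L$ initially. Each step multiplies it by at most $\alpha$, and by at most $\alpha^{-\gamma}$ when $x_k\ge1$. Hence
$$\varphi_{N-1}(s)-\varphi_N(s)=y_N-x_N\le L\alpha^{(1+\gamma)S-\gamma(N-1)}.\tag{4}$$

It remains to bound $S$, the total number of visits of $s_0,\dots,s_{N-1}$ to the arcs $U_i$. Since $\Delta_N(s)\ge a^{-N/m}$, only arcs with $i<N/m$ are visited. Two visits to $U_i$ that are $p$ steps apart give $\|p\omega\|<ba^{-i}$. By (H4), this forces $p\ge m$ if $i=0$, and $p\ge a^{i/d}\ge(m+1)^i$ if $i\ge1$. Therefore
$$S\le\Big(1+\frac Nm\Big)+\sum_{1\le i<N/m}\Big(1+\frac N{(m+1)^i}\Big)\le1+\frac{3N}m.$$
Since $(1+\gamma)/m\le\gamma/4$, inserting this in (4) proves (2).

### Step 3. Proof of $(\star)$

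We may assume $\varphi(t)>0$. Then $t\notin\{\omega,2\omega,\dots\}$, so $\Delta_M(t)$ is positive and tends to $0$. Thus $\Delta_{M+1}(t)<\Delta_M(t)$ for infinitely many $M$. For such $M$, two of the points $\omega,\dots,(M+1)\omega$ lie within $\Delta_M(t)$ of $t$, so (H4) gives
$$\Delta_M(t)\ge\tfrac c2M^{-d}.$$

Take such an $M$ large, and put $n=\lfloor\sqrt M\rfloor$. The arcs $\{s:\|s-k\omega\|<a^{-k/m}\}$ with $k>M$ have total length $O(a^{-n^2/m})$, which is less than $\alpha^{-2n}$. So on either side of $t$ there is a point $s$ outside all these arcs with $0<\|s-t\|<\alpha^{-2n}$. For $1\le k\le M$ this point also satisfies
$$\|s-k\omega\|\ge\tfrac c2(n+1)^{-2d}-\alpha^{-2n}\ge a^{-n/m},$$
because $n$ is large. Hence $\Delta_N(s)\ge a^{-N/m}$ for every $N>n$. By (1), (2) and $\varphi\le\varphi_n$,
$$\varphi(t)-\varphi(s)\le\big(\varphi_n(t)-\varphi_n(s)\big)+\big(\varphi_n(s)-\varphi(s)\big)\le\beta\alpha^{-n}+C\sum_{N>n}\alpha^{-\gamma N/4}.\tag{5}$$
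As $M\to\infty$, we have $s\to t$ from the chosen side, and the right-hand side tends to $0$. This proves $(\star)$ and Theorem 1. $\qquad\blacksquare$

## 3. Product families

For completeness we deduce [J, Corollary 4.2], by the rescaling used there.

**Corollary.** *Let $\omega$ be Diophantine. Let $g:\mathbb T\to[0,\infty)$ be Lipschitz, with $g(0)=0$ and $g(\theta)\ge c_1\|\theta\|$ for some $c_1>0$. Let $f:[0,\infty)\to[0,\infty)$ be non-decreasing with bounded derivative, $f(0)=0$, $f'(0)>0$, and $f'(x)=o(x^{-1-\gamma})$ at infinity for some $\gamma>0$. Then the conclusions of Theorem 1 hold for $T_\theta(x)=\kappa g(\theta)f(x)$ whenever $\kappa$ is large.*

The assumptions on $g$ in [J] give the linear lower bound once its zero is moved to $0$. Boundedness of $f'$ and $g'$ is used tacitly in the proof there.

*Proof.* The function $f$ is bounded, so there is an invariant interval $[0,L]$. Also $f(x)\ge c_2\min\{1,x\}$ for some $c_2>0$. Fix $m,a,b$ as in (H4), put $\kappa_1=2/(bc_1c_2)$, and write $\kappa=\kappa_1\mu$.

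Rescaling $x$ by $\mu$ turns the fibre maps into $\kappa_1g(\theta)f(\mu x)$. These satisfy (H1), and they satisfy (H3) once $\mu\ge a$. They are Lipschitz in $\theta$. Their $x$-derivative is at most $\alpha:=\mu\kappa_1\sup g\,\sup f'$, and is $o(\mu^{-\gamma})$ uniformly for $x\ge1$. So (H2) holds for large $\mu$. $\qquad\blacksquare$

## 4. A complement: arbitrary irrational rotations

Nothing above depends on this section. The reduction to $(\star)$ also gives the following result, which to our knowledge is new.

**Theorem 2.** *Let $\omega$ be any irrational number. The conclusions of Theorem 1 hold in each of these cases:*

*(a) (H1)–(H3) hold with $a>1$ and $\dfrac{ab}{a-1}<\dfrac\gamma{1+\gamma}$;*

*(b) $T_\theta(x)=\kappa|\sin\pi\theta|\tanh x$, with $L=\kappa>2$.*

For the golden mean, [J, Example 4.3] treats the family (b) for $\kappa\ge32$ and leaves the range $2<\kappa<32$ open.

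Write $S_Nv(s)=\sum_{k=1}^Nv(s-k\omega)$. We use three standard facts.

- *Uniform equidistribution.* If $v$ is Riemann integrable, then $S_Nv/N\to\int v$ uniformly.
- *The maximal ergodic inequality.* If $v\ge0$ is integrable and $\delta>0$, then $\{\sup_{N\ge1}S_Nv/N>\delta\}$ has measure at most $\delta^{-1}\int v$.
- *Continued fractions.* There are arbitrarily large $q$ such that $\|j\omega\|\ge1/(2q)$ for $0<j<q$.

*Proof.* In both cases (1) holds; in (b) take $\alpha=\kappa$ and $\beta=\pi\kappa$. By Step 1, it suffices to prove $(\star)$ at a point $t$ with $\varphi(t)>0$.

**A substitute for (2).** In both cases there are a constant $C'$ and a function $w$ with
$$\varphi_{N-1}-\varphi_N\le C'e^{S_Nw},\qquad w(\theta)=w_0(\theta)+p\log\frac1{\|\theta\|},\qquad\int w<0,\tag{6}$$
where $p>0$, $w_0$ is Riemann integrable, and $w(0)=+\infty$. The inequality needs checking only where $S_Nw$ is finite.

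In case (a) we have $b<1$ and $L\ge1$, so the derivation of (4) applies. Take $w=((1+\gamma)h-\gamma)\log\alpha$. Its integral is negative because $\int h=ab/(a-1)$. It has the required form because $h(\theta)-\log_a(1/\|\theta\|)$ is bounded with countably many discontinuities.

In case (b) take $w=-\log(\kappa|\sin\pi\theta|)$, whose integral is $\log(2/\kappa)$. The function $\coth x-1/x$ increases on $(0,\infty)$. So, in the notation of Step 2,
$$\frac1{x_{k+1}}-\frac1{y_{k+1}}=e^{w(s_k)}(\coth x_k-\coth y_k)\le e^{w(s_k)}\Big(\frac1{x_k}-\frac1{y_k}\Big).$$
Since $1/x_1=e^{w(s_0)}\coth L$ and $x_Ny_N\le L^2$, we get (6) with $C'=L^2\coth L$.

**A substitute for Step 3.** For $0<r\le\frac12$ put $\ell_r(\theta)=\max\{0,\log(r/\|\theta\|)\}$, so that $\int\ell_r=2r$. Fix $0<\delta<\frac12$ and put $\rho=\delta^4$. Implied constants below depend only on $\alpha$.

We claim that for arbitrarily large $n$ there is a point $s$ on either prescribed side of $t$ with
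$$0<\|s-t\|<\alpha^{-2n},\qquad S_N\ell_\rho(s)=O(\delta N)\quad\text{for all }N\ge n.\tag{7}$$

This suffices. Write $\int w=-3\lambda$. The function $w-p\ell_\rho$ is Riemann integrable with integral below $-3\lambda$, so $S_N(w-p\ell_\rho)\le-2\lambda N$ for all large $N$, uniformly. If $\delta$ is small and $n$ is large, (7) then gives $S_Nw(s)\le-\lambda N$ for all $N\ge n$. So (5) holds with last term $C'\sum_{N>n}e^{-\lambda N}$, and $(\star)$ follows.

To prove (7), take $q$ large as in the third fact, and let $k\in\{1,\dots,q\}$ minimise $\|t-k\omega\|$. Every other $j\in\{1,\dots,q\}$ has $\|t-j\omega\|\ge1/(4q)$. Set
$$n=\begin{cases}\lfloor\delta q\rfloor&\text{if }k\le\delta^2q,\\ \lfloor\delta^3q\rfloor&\text{if }k>\delta^2q,\end{cases}\qquad\eta=\alpha^{-2n}.$$
For large $q$ we have $\eta<1/(8q)$, $\eta^2<\rho$ and $2\eta^2/\delta<\eta$. By the maximal inequality, there is a point $s$ on the prescribed side with $0<\|s-t\|<\eta$ and $S_N\ell_{\eta^2}(s)\le\delta N$ for all $N$.

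It remains to bound $S_Nv(s)$ for $N\ge n$, where $v=\ell_\rho-\ell_{\eta^2}$. This $v$ is a non-increasing function of $\|\theta\|$, with $0\le v\le4n\log\alpha$ and $\int v\le2\rho$.

Call $\theta$ *close* if $\|\theta\|<1/(8q)$. Among $q$ consecutive orbit points at most one is close. At each of the others, $v$ is at most its mean over the adjacent arc of length $1/(8q)$ in the direction of $0$, and these arcs are disjoint. So the points that are not close contribute at most $16\rho q\lceil N/q\rceil\le16\delta^4(N+q)=O(\delta N)$ to $S_Nv(s)$.

If $N\ge n/\delta$, the close points contribute at most $(N/q+1)\,4n\log\alpha=O(\delta N)$.

If $n\le N<n/\delta$, then $N<q$, so only $s-k\omega$ can be close. When $k>\delta^2q$, we have $N<k$ and this point does not occur in the sum. When $k\le\delta^2q$, we use (1) to get $\varphi(t)\le\varphi_k(t)\le\beta\alpha^k\|t-k\omega\|$. Since $n=\lfloor\delta q\rfloor$ in this case, for large $q$ we have
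$$\|s-k\omega\|\ge\varphi(t)\beta^{-1}\alpha^{-\delta^2q}-\alpha^{-2n}\ge\alpha^{-2\delta n}.$$
So this point contributes at most $2\delta n\log\alpha=O(\delta N)$. This proves (7). $\qquad\blacksquare$
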